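\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Dm}{\mathcal D(\mu_1,\mu_2)}
\newcommand{\M}{\mathscr M}
\newcommand{\inp}[2]{\langle #1,\,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The representation theorem for toral $2$-isometries]{An elementary proof of the representation theorem for toral $2$-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Toral $2$-isometry, Dirichlet-type space, wandering subspace, backward shift}

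\begin{abstract}
We give a short proof of the theorem of Bera, Chavan and Ghara that characterizes the multiplication pairs on the Dirichlet-type spaces $\mathcal D(\mu_1,\mu_2)$ of the bidisc. The measures come from Herglotz's theorem. The function theory comes from one identity, which expresses a weighted Dirichlet integral through the tails of a Taylor series. Richter's representation theorem, multivariable Fredholm theory and the Oka--Grauert theorem are not used. The argument also shows that the analyticity hypothesis is redundant, and it gives the Cowen--Douglas condition on the whole bidisc.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This note gives a proof from first principles of the representation theorem of Bera, Chavan and Ghara \cite[Theorem~2.4]{BCG}. That theorem is a two-variable version of Richter's description of cyclic analytic $2$-isometries as shifts on harmonically weighted Dirichlet spaces \cite{R1991}. We first describe the spaces and the operators involved.

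We write $\D$ for the open unit disc, $\T$ for its boundary, and $\D^2_r$ for the bidisc of radius $r$ about the origin. Normalized area on $\D$ and normalized arc length on $\T$ are denoted by $A$ and $\sigma$. Let $M_+(\T)$ be the set of finite positive Borel measures on $\T$, including $0$. For $\mu\in M_+(\T)$, put $\hat\mu(k)=\int_\T\zeta^{-k}\,d\mu(\zeta)$. The Poisson integral of $\mu$ is
\begin{equation}\label{poisson}
P_\mu(r\zeta)=\int_\T\frac{1-r^2}{|r\zeta-\xi|^2}\,d\mu(\xi)=\sum_{k\in\mathbb Z}\hat\mu(k)r^{|k|}\zeta^k,\qquad 0\le r<1,\ \zeta\in\T,
\end{equation}
and for $g$ holomorphic on $\D$ we set $D_\mu(g)=\int_\D|g'|^2P_\mu\,dA\in[0,\infty]$. The Hardy space $H^2(\D^2)$ consists of the series $f=\sum_{\alpha\in\mathbb Z_+^2}\hat f(\alpha)z^\alpha$ with $\|f\|^2_{H^2}=\sum|\hat f(\alpha)|^2<\infty$.

\begin{definition}[\cite{BCG}]\label{def-space}
Let $\mu_1,\mu_2\in M_+(\T)$. For $f$ holomorphic on $\D^2$, put
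\[
D_{\mu_1,\mu_2}(f)=\sup_{0<r<1}\int_\T D_{\mu_1}(f(\cdot,r\zeta))\,d\sigma(\zeta)+\sup_{0<r<1}\int_\T D_{\mu_2}(f(r\zeta,\cdot))\,d\sigma(\zeta).
\]
The space $\Dm$ consists of those $f\in H^2(\D^2)$ for which $\|f\|^2:=\|f\|^2_{H^2}+D_{\mu_1,\mu_2}(f)$ is finite.
\end{definition}

We work with the \emph{rows} $u_l$ and the \emph{columns} $v_l$ of $f$, which are defined by
\[
f(z_1,z_2)=\sum_{l\ge0}u_l(z_1)z_2^l=\sum_{l\ge0}v_l(z_2)z_1^l.
\]
Parseval's identity gives $\int_\T|\partial_1f(z_1,r\zeta)|^2d\sigma(\zeta)=\sum_l r^{2l}|u_l'(z_1)|^2$, and likewise in the other variable. By Tonelli's theorem and monotone convergence,
\begin{equation}\label{rows}
D_{\mu_1,\mu_2}(f)=\sum_{l\ge0}D_{\mu_1}(u_l)+\sum_{l\ge0}D_{\mu_2}(v_l).
\end{equation}

\begin{remark}
Two routine points are settled as in \cite[Lemmas~1.3 and~3.1]{BCG}.

(a) When both measures are nonzero, the definition in \cite{BCG} omits the condition $f\in H^2(\D^2)$. This gives the same space. Indeed, $P_\mu(w)\ge\frac14\mu(\T)(1-|w|^2)$ implies $D_\mu(g)\ge\frac18\mu(\T)\sum_{m\ge1}|\hat g(m)|^2$, so the finiteness of \eqref{rows} forces $f\in H^2(\D^2)$.

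(b) A Cauchy sequence $(f_k)$ in $\Dm$ has a limit $f$ in $H^2(\D^2)$, and its rows and columns converge locally uniformly. Fatou's lemma and \eqref{rows} give $\|f-f_k\|\le\liminf_n\|f_n-f_k\|$. Hence $\Dm$ is a Hilbert space. Evaluation at $\lambda\in\D^2$ is continuous because $\|f\|_{H^2}\le\|f\|$, and we write $f(\lambda)=\inp{f}{\kappa_\lambda}$. Since $D_{\mu_1,\mu_2}(1)=0$, the space contains the constants, each $\kappa_\lambda$ is nonzero, and $\kappa_0=1$.
\end{remark}

Let $T=(T_1,T_2)$ be a pair of commuting bounded operators on a complex Hilbert space $\mathcal H\ne\{0\}$. Write $T^\alpha=T_1^{\alpha_1}T_2^{\alpha_2}$, $|\alpha|=\alpha_1+\alpha_2$ and $\ker T^*=\ker T_1^*\cap\ker T_2^*$. Our terminology is that of \cite{BCG}.
\begin{itemize}
\item $T$ is a \emph{toral $2$-isometry} if $I-T_i^*T_i-T_j^*T_j+T_j^*T_i^*T_iT_j=0$ for $i,j=1,2$. With $\Delta_j=T_j^*T_j-I$, this reads
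\begin{equation}\label{toral}
T_i^*\Delta_jT_i=\Delta_j,\qquad i,j=1,2.
\end{equation}
\item $T$ is \emph{analytic} if $\bigcap_{k\ge0}\sum_{|\alpha|=k}T^\alpha\mathcal H=\{0\}$.
\item A vector $f_0$ is \emph{cyclic} if the vectors $T^\alpha f_0$ span a dense subspace.
\item A closed subspace $\mathcal W$ is \emph{wandering} if $T^\alpha\mathcal W\perp T^\beta\mathcal W$ whenever $\alpha_i=0\ne\beta_i$ for some $i$.
\item $T$ is in the \emph{Cowen--Douglas class} $\mathbf B_1(\Omega)$ if the operators $x\mapsto((T_1-\omega_1)x,(T_2-\omega_2)x)$, $\omega\in\Omega$, have closed ranges and one-dimensional kernels, and these kernels together span a dense subspace.
\end{itemize}

Apart from textbook facts on integration, power series and Hilbert spaces, the proofs quote only \emph{Herglotz's theorem} \cite[Chapter~I, \S7]{K}: if the entries of a positive semidefinite matrix $(a_{m,n})_{m,n\ge0}$ depend only on $n-m$, then $a_{m,n}=\hat\mu(n-m)$ for some $\mu\in M_+(\T)$.

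\section{Statements of main theorems}

The first two theorems contain what we need to know about the model space. Their content is essentially known \cite{BCG,BG}, but they account for most of the original proof, so we prove them in full. Let $\M_z=(\M_{z_1},\M_{z_2})$ be the pair of multiplications by the coordinates, let $\delta$ be the Kronecker symbol, and let
\[
L_1f=\frac{f-f(0,z_2)}{z_1},\qquad L_2f=\frac{f-f(z_1,0)}{z_2}.
\]

\begin{theorem}\label{thm-space}
Let $\mu_1,\mu_2\in M_+(\T)$. In the space $\Dm$,
\begin{enumerate}[\rm(i)]
\item $\M_{z_1},\M_{z_2}$ are bounded and $L_1,L_2$ are contractions;
\item the monomials span a dense subspace;
\item $\inp{z^\alpha}{z^\beta}=G_{\mu_1,\mu_2}(\alpha,\beta)$ for all $\alpha,\beta\in\mathbb Z_+^2$, where
\begin{equation}\label{gram}
\begin{split}
G_{\mu_1,\mu_2}(\alpha,\beta)=\delta(\alpha,\beta)&+\min\{\alpha_1,\beta_1\}\,\hat\mu_1(\beta_1-\alpha_1)\,\delta(\alpha_2,\beta_2)\\
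&+\min\{\alpha_2,\beta_2\}\,\hat\mu_2(\beta_2-\alpha_2)\,\delta(\alpha_1,\beta_1).
\end{split}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[Gleason's problem]\label{thm-gleason}
For every $\lambda\in\D^2$,
\[
\{f\in\Dm:f(\lambda)=0\}=(z_1-\lambda_1)\Dm+(z_2-\lambda_2)\Dm.
\]
\end{theorem}

The equivalence of (i), (ii) and (iii) below is \cite[Theorem~2.4]{BCG}. Our proof passes through the formally weaker condition (iv).

\begin{theorem}[The representation theorem]\label{thm-model}
For a commuting pair $T$ on $\mathcal H$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $T$ is an analytic toral $2$-isometry, and $\ker T^*$ is wandering and contains a cyclic vector.
\item $T$ is a toral $2$-isometry, $T^*\in\mathbf B_1(\D^2_r)$ for some $r\in(0,1)$, and $\ker T^*$ is wandering and contains a cyclic vector.
\item For some $\mu_1,\mu_2\in M_+(\T)$, the pair $T$ is unitarily equivalent to $\M_z$ on $\Dm$.
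\item $T$ is a toral $2$-isometry with a cyclic vector $f_0$ such that $\mathbb Cf_0$ is wandering.
\end{enumerate}
When they hold, $T^*\in\mathbf B_1(\D_r^2)$ for every $r\in(0,1]$.
\end{theorem}

The proof differs from that of \cite{BCG} in three places.
\begin{enumerate}[\rm(1)]
\item In \cite{BCG}, boundedness of $\M_z$ and polynomial density are transferred along slices from the one-variable theory, including an inequality for dilations. Here they follow, together with the contractivity of $L_j$, from counting terms in the identity of Lemma~\ref{lem-tail}.
\item In \cite{BCG}, the Cowen--Douglas condition is reached through a division theorem, exactness of a Koszul complex and closedness of the essential Taylor spectrum. Here it follows from the invertibility of $I-\lambda_jL_j$.
\item In \cite{BCG}, (i)$\Rightarrow$(iii) uses Richter's representation theorem, and (ii)$\Rightarrow$(i) uses the Oka--Grauert theorem and a functional model for Cowen--Douglas tuples. Here a recursion for the Gram matrix gives (iv)$\Rightarrow$(iii), and both (i) and (ii) trivially imply (iv).
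\end{enumerate}

Later work has extended the theory in directions that we do not pursue. Bhattacharjee, Gupta and Venugopal \cite{BGV1,BGV2} treat left-inverse commuting pairs and vector-valued spaces. The scalar model theorem in \cite{BGV2} relies on Richter's theorem and on \cite[Theorem~2.1 and Lemma~6.1]{BCG}. Bera \cite{B} allows superharmonic weights, and follows the route of \cite{BCG} to polynomial density and to Gleason's problem. Theorem~\ref{thm-gleason} and Corollary~\ref{cor-CD} on the whole bidisc are due to Bera and Ghara \cite{BG}, who combine estimates for slices with the division theorem of \cite{BCG}. Expansions in rows and columns also appear in their paper.

The tools used below have one-variable precedents. Lemma~\ref{lem-tail} is an iterated form of Richter's formula for $D_\mu(wg)-D_\mu(g)$ \cite{R1991}, in the version on smaller discs found in \cite{GGR}. The inner products of monomials are in \cite{O} and \cite[Proposition~3.10]{BCG}. Bounding tails and passing to a weak limit is the idea behind Richter's wandering subspace theorem \cite{R1988}, and Mashreghi and Ransford \cite{MR} prove polynomial density on the disc by Fej\'er means. Writing difference quotients through the resolvent of the backward shift is standard (see \cite{AM}). Finally, the idea of extracting a measure from $T_j^*T_j-I$ is taken from \cite{R1991}, and the unitary is obtained by matching Gram matrices as in \cite{BCG}.

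Sections~\ref{S3}--\ref{S5} prove the three theorems in order, and Section~\ref{S6} comments on the method.

\section{Proof of Theorem~\ref{thm-space}}\label{S3}

We start in one variable. Fix $\mu\in M_+(\T)$. For $g=\sum a_mw^m$ holomorphic on $\D$, let $R_kg=\sum_{m\ge k}a_mw^m$ be its $k$th tail, with $R_kg=g$ for $k\le0$, and let $Lg=(g-g(0))/w$. For $0<r<1$, put
\[
\|g\|_r^2=\int_\T|g(r\zeta)|^2P_\mu(r\zeta)\,d\sigma(\zeta),\qquad D_{\mu,r}(g)=\int_{|w|<r}|g'|^2P_\mu\,dA,
\]
and let $\inp{\cdot}{\cdot}_r$ be the semi-inner product of $\|\cdot\|_r$. Note that $D_{\mu,r}(g)$ increases to $D_\mu(g)$ as $r\to1$.

\begin{lemma}\label{lem-tail}
For $g$ holomorphic on $\D$ and $0<r<1$,
\[
D_{\mu,r}(g)=\sum_{k\ge1}\|R_kg\|_r^2.
\]
\end{lemma}

\begin{proof}
By \eqref{poisson}, $\inp{w^m}{w^n}_r=r^{2\max\{m,n\}}\hat\mu(n-m)$. It follows that
\begin{equation}\label{monomials}
\int_{|w|<r}(w^m)'\,\overline{(w^n)'}\,P_\mu\,dA=\min\{m,n\}\,r^{2\max\{m,n\}}\hat\mu(n-m).
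\end{equation}
Indeed, both sides vanish if $mn=0$, and otherwise polar coordinates turn the left side into $mn\,\hat\mu(n-m)\int_0^r2s^{2\max\{m,n\}-1}ds$. The series of $g$ and $g'$ converge uniformly for $|w|\le r$, so
\[
D_{\mu,r}(g)=\sum_{m,n}\min\{m,n\}\,a_m\overline{a_n}\inp{w^m}{w^n}_r
=\sum_{k\ge1}\sum_{m,n\ge k}a_m\overline{a_n}\inp{w^m}{w^n}_r,
\]
and the last inner sum is $\|R_kg\|_r^2$. The rearrangement is legitimate because $|\inp{w^m}{w^n}_r|\le\mu(\T)r^{m+n}$.
\end{proof}

\begin{lemma}\label{lem-ineq}
For $g$ holomorphic on $\D$ and $N\ge1$,
\begin{enumerate}[\rm(a)]
\item $D_\mu(Lg)\le D_\mu(g)$;
\item $D_\mu(wg)\le3D_\mu(g)+2\mu(\T)|g(0)|^2$;
\item $\sum_{n=1}^ND_\mu(R_ng)\le2N\,D_\mu(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $r$ and put $t_k=\|R_kg\|_r^2$, so that $D_{\mu,r}(g)=\sum_{k\ge1}t_k$. For $k\ge1$, the $k$th tails of $Lg$, $wg$ and $R_ng$ are $w^{-1}R_{k+1}g$, $wR_{k-1}g$ and $R_{\max\{k,n\}}g$. Lemma~\ref{lem-tail} therefore gives
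\begin{gather*}
D_{\mu,r}(Lg)=r^{-2}\sum_{k\ge2}t_k,\qquad D_{\mu,r}(wg)=r^2\sum_{k\ge0}t_k,\\
D_{\mu,r}(R_ng)=nt_n+\sum_{k>n}t_k.
\end{gather*}
Since $g=g(0)+R_1g$, we have $t_0\le2\mu(\T)|g(0)|^2+2t_1$. Also,
\[
\sum_{n=1}^N\Big(nt_n+\sum_{k>n}t_k\Big)\le N\sum_{n\ge1}t_n+N\sum_{k\ge1}t_k.
\]
All three inequalities follow on letting $r\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-space}]
We take (iii) first. Letting $r\to1$ in \eqref{monomials} and using \eqref{rows} shows that the monomials lie in $\Dm$, and the polarized form of \eqref{rows} gives \eqref{gram}. For the other parts, let $f\in\Dm$ have rows $u_l$ and columns $v_l$.

(i) The function $L_1f$ has rows $Lu_l$ and columns $v_1,v_2,\dots$. The function $z_1f$ has rows $wu_l$ and columns $0,v_0,v_1,\dots$. Neither operation increases the $H^2$ norm, and $\sum_l|u_l(0)|^2\le\|f\|_{H^2}^2$. By \eqref{rows} and Lemma~\ref{lem-ineq}(a),(b),
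\[
\|L_1f\|\le\|f\|,\qquad\|z_1f\|^2\le(3+2\mu_1(\T))\|f\|^2.
\]
The second variable is symmetric.

(ii) Let $f_n=\sum_{|\alpha|\ge n}\hat f(\alpha)z^\alpha$. Its rows are $R_{n-l}u_l$ and its columns are $R_{n-l}v_l$. In the sum $\sum_{n=1}^ND_{\mu_1}(R_{n-l}u_l)$, the terms with $n\le l$ contribute at most $ND_{\mu_1}(u_l)$. By Lemma~\ref{lem-ineq}(c), the other terms contribute at most $2ND_{\mu_1}(u_l)$. The same holds for the columns, and $\|f_n\|_{H^2}\le\|f\|_{H^2}$. By convexity and \eqref{rows}, the means $h_N=\frac1N\sum_{n=1}^Nf_n$ satisfy
\[
\|h_N\|^2\le\frac1N\sum_{n=1}^N\|f_n\|^2\le3\|f\|^2.
\]
Now $f_n\to0$ pointwise on $\D^2$, so $\inp{h_N}{\kappa_\lambda}\to0$ for every $\lambda$. As the $\kappa_\lambda$ span a dense subspace, the bounded sequence $(h_N)$ tends to $0$ weakly. Each $f-h_N$ is a polynomial. Hence, if $f$ is orthogonal to all polynomials, then $\|f\|^2=\inp{h_N}{f}\to0$, and $f=0$.
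\end{proof}

\section{Proof of Theorem~\ref{thm-gleason} and a consequence}\label{S4}

\begin{proof}[Proof of Theorem~\ref{thm-gleason}]
Let $f\in\Dm$. Since $\|\lambda_1L_1\|<1$, there is $g\in\Dm$ with $f=g-\lambda_1L_1g$. By the definition of $L_1$,
\[
f=g(0,z_2)+(z_1-\lambda_1)L_1g.
\]
Setting $z_1=\lambda_1$ identifies $g(0,z_2)$ as $f(\lambda_1,z_2)$. Thus
\begin{equation}\label{division}
f-f(\lambda_1,z_2)\in(z_1-\lambda_1)\Dm.
\end{equation}
In particular, the function $z\mapsto f(\lambda_1,z_2)$ lies in $\Dm$. The same argument, applied to this function in the second variable, gives
\[
f(\lambda_1,z_2)-f(\lambda)\in(z_2-\lambda_2)\Dm.
\]
Adding the two relations proves the inclusion $\subseteq$. The reverse inclusion is clear from Theorem~\ref{thm-space}(i).
\end{proof}

\begin{corollary}\label{cor-CD}
On $\Dm$, we have $\ker\M_z^*=\mathbb C1$, and $\M_z^*\in\mathbf B_1(\D_r^2)$ for every $r\in(0,1]$.
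\end{corollary}

\begin{proof}
Let $\lambda\in\D^2$. By Theorem~\ref{thm-gleason}, the operator $(g_1,g_2)\mapsto(z_1-\lambda_1)g_1+(z_2-\lambda_2)g_2$ has the closed range $\{\kappa_\lambda\}^\perp$. Its adjoint
\[
f\mapsto\big((\M_{z_1}^*-\overline{\lambda_1})f,\ (\M_{z_2}^*-\overline{\lambda_2})f\big)
\]
therefore has closed range and the one-dimensional kernel $\mathbb C\kappa_\lambda$. For $\lambda=0$ this kernel is $\mathbb C1$. A function orthogonal to all $\kappa_\lambda$ with $\lambda\in\D_r^2$ vanishes on $\D^2_r$, and so it is zero by the identity theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm-model}}\label{S5}

The operator theory needed for both directions is contained in one lemma.

\begin{lemma}\label{lem-gram}
Let $T$ be a commuting pair with a cyclic unit vector $f_0$, and put $e_\alpha=T^\alpha f_0$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $T$ is a toral $2$-isometry and $\mathbb Cf_0$ is wandering.
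\item There are $\mu_1,\mu_2\in M_+(\T)$ with $\inp{e_\alpha}{e_\beta}=G_{\mu_1,\mu_2}(\alpha,\beta)$ for all $\alpha,\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon_1=(1,0)$, $\varepsilon_2=(0,1)$ and
\begin{equation}\label{increment}
c_j(\alpha,\beta):=\inp{\Delta_je_\alpha}{e_\beta}=\inp{e_{\alpha+\varepsilon_j}}{e_{\beta+\varepsilon_j}}-\inp{e_\alpha}{e_\beta}.
\end{equation}
Since $f_0$ is cyclic, \eqref{toral} is equivalent to $c_j(\alpha+\varepsilon_i,\beta+\varepsilon_i)=c_j(\alpha,\beta)$ for all $i,j,\alpha,\beta$. In other words, $T$ is a toral $2$-isometry exactly when $c_1$ and $c_2$ depend only on $\beta-\alpha$.

(b)$\Rightarrow$(a) Substituting \eqref{gram} in \eqref{increment} gives
\begin{equation}\label{c-formula}
\begin{split}
c_1(\alpha,\beta)&=\hat\mu_1(\beta_1-\alpha_1)\,\delta(\alpha_2,\beta_2),\\
c_2(\alpha,\beta)&=\hat\mu_2(\beta_2-\alpha_2)\,\delta(\alpha_1,\beta_1),
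\end{split}
\end{equation}
and these depend only on $\beta-\alpha$. If $\alpha_i=0\ne\beta_i$ for some $i$, then all three terms of \eqref{gram} vanish. So $\mathbb Cf_0$ is wandering.

(a)$\Rightarrow$(b) We first find measures satisfying \eqref{c-formula}. By \eqref{toral}, $I+n\Delta_1=T_1^{*n}T_1^n\ge0$ for all $n$, whence $\Delta_1\ge0$. The matrix $(c_1(m\varepsilon_1,n\varepsilon_1))_{m,n\ge0}$ is thus positive semidefinite, and its entries depend only on $n-m$. Herglotz's theorem provides $\mu_1$ such that the first formula in \eqref{c-formula} holds when $\alpha_2=\beta_2=0$. If exactly one of $\alpha_2,\beta_2$ is zero, the formula holds too, because the wandering property makes both terms on the right of \eqref{increment} vanish for $j=1$. The general case reduces to these two on subtracting $\min\{\alpha_2,\beta_2\}\varepsilon_2$ from $\alpha$ and $\beta$. The measure $\mu_2$ is obtained symmetrically.

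Now fix $\alpha,\beta$ and let $\gamma_j=\min\{\alpha_j,\beta_j\}$. Applying \eqref{increment} $\gamma_1$ times with $j=1$ and $\gamma_2$ times with $j=2$, we get
\[
\inp{e_\alpha}{e_\beta}=\inp{e_{\alpha-\gamma}}{e_{\beta-\gamma}}+\gamma_1c_1(\alpha,\beta)+\gamma_2c_2(\alpha,\beta).
\]
If $\alpha=\beta$, the first term on the right is $\|f_0\|^2=1$. If $\alpha_i\ne\beta_i$ for some $i$, then exactly one of $\alpha_i-\gamma_i$ and $\beta_i-\gamma_i$ is zero, and that term vanishes by the wandering property. In view of \eqref{c-formula}, the right side is $G_{\mu_1,\mu_2}(\alpha,\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-model}]
Each of (i) and (ii) implies (iv), since a closed subspace of a wandering subspace is wandering.

(iv)$\Rightarrow$(iii) Normalize $f_0$ and take $\mu_1,\mu_2$ from Lemma~\ref{lem-gram}. By Theorem~\ref{thm-space}, the families $(T^\alpha f_0)$ in $\mathcal H$ and $(z^\alpha)$ in $\Dm$ have the same Gram matrix, and both have dense span. So $T^\alpha f_0\mapsto z^\alpha$ extends to a unitary $U$. The bounded operators $UT_j$ and $\M_{z_j}U$ agree on every $T^\alpha f_0$, and hence they are equal.

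(iii)$\Rightarrow$(i) and (ii) We may take $T=\M_z$. By Theorem~\ref{thm-space}, the unit vector $1$ is cyclic and satisfies Lemma~\ref{lem-gram}(b). Thus $\M_z$ is a toral $2$-isometry and $\mathbb C1$ is wandering. By Corollary~\ref{cor-CD}, $\mathbb C1=\ker\M_z^*$ and $\M_z^*\in\mathbf B_1(\D_r^2)$ for every $r\in(0,1]$. Finally, a function in $\sum_{|\alpha|=k}z^\alpha\Dm$ has no Taylor terms of degree less than $k$, so $\M_z$ is analytic.
\end{proof}

\section{Concluding remarks}\label{S6}

The other three main theorems of \cite{BCG} have been recovered along the way. Theorem~\ref{thm-gleason} contains \cite[Theorem~2.3]{BCG}. The division property \cite[Theorem~2.2]{BCG} is the case $f(\lambda_1,\cdot)=0$ of \eqref{division}, together with its analogue in $z_2$. Theorem~\ref{thm-space} contains \cite[Theorem~2.1]{BCG}, because expanding a polynomial $p$ in monomials and using \eqref{gram} gives
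\[
\|z_1^kz_2^lp\|^2=\|p\|^2+k\int_{\T^2}|p|^2\,d(\mu_1\times\sigma)+l\int_{\T^2}|p|^2\,d(\sigma\times\mu_2).
\]

There is a simple reason why Richter's theorem can be avoided. In one variable, analyticity serves to prove that $\ker T^*$ generates the space \cite{R1988}. In Theorem~\ref{thm-model} this is a hypothesis, and only a moment problem is left. The redundancy of analyticity could also be extracted from the proof in \cite{BCG}, at the cost of invoking the Wold-type decomposition of a $2$-isometry \cite{Sh}.

Some device such as averaging is needed in the proof of Theorem~\ref{thm-space}(ii), since the tail operators need not be uniformly bounded. If $\mu$ is the unit mass at $1$ and $g=w^n-w^{n-1}$, then \eqref{monomials} gives $D_\mu(g)=1$ but $D_\mu(R_ng)=n$.

\end{document}
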